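\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}

\begin{document}
\title{A simpler strongly regular Swiss cheese}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Alexander Izzo's theorem that
$R(K)$ is nontrivial and strongly regular for a suitable Swiss cheese $K$,
with the sum of the radii of the deleted discs as small as desired. The set
$K$ is defined by an explicit formula. The proof rests on the mean value
property. It requires neither the lemma of Robert McKissick and Thomas
K\"orner nor John Wermer's theorem on bounded point derivations.
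\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the following
theorem of Alexander Izzo \cite[Theorem~1.1]{I1}. (Notation not explained
here can be found in Section~\ref{notation}.)

\begin{theorem}\label{main}
For some compact set $K\subset\C$, the uniform algebra $R(K)$ is both
nontrivial and strongly regular.
\end{theorem}

For $x\in K$, let $M_x$ be the ideal of functions in $R(K)$ that vanish at
$x$, and let $J_x$ be the ideal of those that vanish on a neighborhood of $x$
in $K$. To say that $R(K)$ is \emph{strongly regular} is to say that $J_x$ is
dense in $M_x$ for all $x\in K$.

Theorem~\ref{main} answers a question that goes back to Donald Wilken
\cite{Wilken}, who proved that strong regularity implies normality. Robert
McKissick \cite{McK} had earlier found a nontrivial normal $R(K)$, and the key
lemma of his construction was later given a simpler proof by Thomas K\"orner
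\cite{Ko}. Joel Feinstein \cite{F} obtained the first nontrivial strongly
regular uniform algebra by adjoining roots to McKissick's algebra.

We will prove Izzo's theorem in its full form \cite[Theorem~1.2]{I1}, which is
the form applied in \cite{I2} and \cite{FI}.

\begin{theorem}\label{main-plus}
Let $r>0$. One can delete from the closed unit disc a sequence of open discs,
whose radii have sum less than $r$, so as to leave a set $K$ for which $R(K)$
is nontrivial and strongly regular.
\end{theorem}

The proof in \cite{I1} has three stages. First K\"orner's infinite products
are reexamined to obtain a quantitative form of McKissick's lemma. This is
applied to the discs in a sequence of finer and finer covers to produce a set
for which $\ol{J_x}\supset M_x^2$ at every point. That set is then intersected
with one for which $\ol{M_x^2}=M_x$ at every point, whose existence is a
theorem of John Wermer \cite{W}.

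We will instead delete a single explicit family of discs, centered at the
points of a sequence of square lattices, and approximate $z-x$ directly by
functions in $J_x$. Inside an annulus centered at $x$, the function $z-x$ is
the Cauchy transform of a density on the annulus, and the density is small when
the inner radius is small. Moving the mass of the density to the nearest
lattice points gives a rational function that is small on $K$. By the mean
value property, the error committed near $x$ is \emph{exactly} the Cauchy
transform of another density, at most a quarter the size of the first. We move
that density to the next lattice, and so on. The resulting series converges to
a small function in $R(K)$ that equals $z-x$ near $x$. Since the theorems of
McKissick and Wermer follow from Theorem~\ref{main-plus}, the argument reproves
them as well.

Several of the ideas are borrowed. Deleting discs of radius $\varepsilon h^2$
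about the points of a lattice of mesh $h$ is Wermer's device \cite{W} (see also
the account in \cite[Section~4.1]{FMY}). Lemma~\ref{step}(a) and the logarithm
in (\ref{linear}) below are versions of his two estimates for lattice sums.
Trading discs for point masses by the mean value property goes back to Julius
Wolff \cite{Wolff}, and discretized Cauchy integrals were used by Mark
Mel'nikov \cite{M} in the study of analytic capacity. Discretizing an integral
and iterating on the error is the method of Ronald Coifman and Richard Rochberg
\cite{CR} for atomic decompositions. The reduction to the function $z-x$ is
standard and is also made in \cite{I1}. What appears to be new is the
observation that discs placed in Wermer's manner already allow one to match
$z-x$ on a whole neighborhood of $x$, and not merely to first order at $x$.

After fixing notation in Section~\ref{notation}, we define the set $K$ in
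Section~\ref{construction}. The discretization is carried out in
Section~\ref{discretizing}, and Theorem~\ref{main-plus} is deduced in
Section~\ref{final}. We do not treat the further results of \cite{I1} on weak
amenability.

\section{Terminology and Notation}\label{notation}

We write $D(a,t)$ for the open disc with center $a$ and radius $t$, and $\ol D$
for the closed unit disc. If $E\subset\C$ is compact, then $E+t\ol D$ is the
set of points at distance at most $t$ from $E$. Area measure is denoted by
$dA$.

For a compact set $K\subset\C$, the supremum norm on $K$ is denoted by
$\|\cdot\|_K$, and $R(K)$ is the closure in $C(K)$ of the rational functions
having no poles on $K$. We call $R(K)$ \emph{nontrivial} if $R(K)\neq C(K)$.

By a \emph{density on} a compact set $E$ we mean a bounded Borel function
$\varphi:\C\to\C$ that vanishes off $E$. We set
$\|\varphi\|_\infty=\sup|\varphi|$, and we define the \emph{Cauchy transform}
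of $\varphi$ by
\[
\wh\varphi(z)=\int\frac{\varphi(\zeta)}{\zeta-z}\,dA(\zeta).
\]

\section{The main construction}\label{construction}

Fix $r>0$, and choose an integer $N\geq 8$ with $162\cdot 2^{-N}<r$. For
$n\geq N$ set
\[
h_n=\exp(-3^n)\qquad\hbox{and}\qquad
\Lambda_n=\{\,a\in h_n(\Z+i\Z):|a|\leq 4\,\}.
\]
For the rest of the paper,
\[
K=\ol D\sm\bigcup_{n\geq N}\ \bigcup_{a\in\Lambda_n}D(a,\,2^{-n}h_n^2).
\]
The set $\Lambda_n$ has at most $(8h_n^{-1}+1)^2\leq 81h_n^{-2}$ points, so
the sum $\rho$ of the radii of the deleted discs satisfies
\begin{equation}\label{radii}
\rho\leq 81\sum_{n\geq N}2^{-n}=162\cdot 2^{-N}<\min\{r,1\}.
\end{equation}

It is classical that the inequality $\rho<1$ forces $R(K)$ to be nontrivial
\cite[Lemma~24.1]{S}. We include the usual argument.

\begin{lemma}\label{nontrivial}
The algebra $R(K)$ is nontrivial.
\end{lemma}

\begin{proof}
Enumerate the discs, and let $K_j$ be what remains of $\ol D$ when the first
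$j$ are deleted. Then $K_j$ has area at least $\pi(1-\rho^2)$ and is bounded by
finitely many circular arcs of total length at most $2\pi(1+\rho)$. In
particular, $K=\bigcap K_j$ is nonempty. A rational function $f$ with no poles
on $K$ has none on $K_j$ for large $j$, and then Green's theorem gives
\[
2\pi(1-\rho^2)\leq\biggl|\int_{\partial K_j}\bigl(\ol z-f(z)\bigr)\,dz\biggr|
\leq 2\pi(1+\rho)\,\|\ol z-f\|_{K_j}.
\]
Letting $j\to\infty$ yields $\|\ol z-f\|_K\geq 1-\rho$. Hence
$\ol z\notin R(K)$.
\end{proof}

\section{Discretizing Cauchy transforms}\label{discretizing}

In this section we show that, away from the set carrying the density, a Cauchy
transform coincides with a function in $R(K)$ whose norm we control. The lemma
handles one lattice, and the corollary follows by iteration.

\begin{lemma}\label{step}
Let $n\geq N$, and let $\varphi$ be a density on a compact set
$E\subset 3\ol D$. Set $E'=E+17h_n\ol D$. Then there are a rational function
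$f$ with no poles on $K$ and a density $\psi$ on $E'$ such that
\begin{enumerate}
\item[(a)] $\|f\|_K\leq 8\pi\,2^n\|\varphi\|_\infty$,
\item[(b)] $\|\psi\|_\infty\leq\frac14\|\varphi\|_\infty$,
\item[(c)] $\wh\varphi=f+\wh\psi$ on $\C\sm E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h_n$. For $\zeta\in E$, obtain $a(\zeta)$ by rounding the real and
imaginary parts of $\zeta$ to the nearest multiples of $h$ (upward in case of a
tie). Then $|a(\zeta)-\zeta|\leq h$ and $a(\zeta)\in\Lambda_n$. Let $\chi$
equal $1/(256\pi h^2)$ on $D(0,16h)$ and $0$ elsewhere, so that
$\int\chi\,dA=1$. Define
\begin{align*}
f(z)&=\int_E\frac{\varphi(\zeta)}{a(\zeta)-z}\,dA(\zeta),\\
\psi(w)&=\int_E\varphi(\zeta)\,
\bigl[\chi(w-\zeta)-\chi(w-a(\zeta))\bigr]\,dA(\zeta).
\end{align*}
Since $a(\zeta)$ takes only finitely many values, $f$ is rational. Its poles
lie in $\Lambda_n$, which is disjoint from $K$.

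To prove (a), let $z\in K$ and $\zeta\in E$, so that $|\zeta-z|\leq 4$. By the
definition of $K$ we have $|a(\zeta)-z|\geq 2^{-n}h^2$. When
$|\zeta-z|\geq 2h$ we also have $|a(\zeta)-z|\geq|\zeta-z|/2$. Therefore
\begin{align*}
\int_E\frac{dA(\zeta)}{|a(\zeta)-z|}
&\leq\int_{|\zeta-z|<2h}\frac{2^n}{h^2}\,dA(\zeta)
+\int_{|\zeta-z|\leq 4}\frac{2}{|\zeta-z|}\,dA(\zeta)\\
&=4\pi\,2^n+16\pi\leq 8\pi\,2^n.
\end{align*}

To prove (b), note that the bracket in the definition of $\psi$ has modulus at
most $1/(256\pi h^2)$ and is zero unless $15h\leq|w-\zeta|\leq 17h$. Thus
$\psi$ vanishes off $E'$, and
\[
|\psi(w)|\leq\frac{\pi(17^2-15^2)h^2}{256\pi h^2}\,\|\varphi\|_\infty
=\frac14\,\|\varphi\|_\infty.
\]

To prove (c), let $z\notin E'$. For $\zeta\in E$, the discs $D(\zeta,16h)$ and
$D(a(\zeta),16h)$ lie in $E'$, and $w\mapsto 1/(w-z)$ is holomorphic on a
neighborhood of $E'$. By the mean value property,
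\[
\int\frac{\chi(w-\zeta)-\chi(w-a(\zeta))}{w-z}\,dA(w)
=\frac{1}{\zeta-z}-\frac{1}{a(\zeta)-z}.
\]
Multiply by $\varphi(\zeta)$ and integrate over $E$. The integrand on the left
is bounded and vanishes for $w\notin E'$, so Fubini's theorem applies and gives
$\wh\psi(z)=\wh\varphi(z)-f(z)$.
\end{proof}

\begin{corollary}\label{exact}
Let $m\geq N$, and let $\varphi$ be a density on a compact set
$E\subset 2\ol D$ with $\|\varphi\|_\infty\leq 1$. Then there is a function
$F\in R(K)$ such that $\|F\|_K\leq 16\pi\,2^m$ and $F=\wh\varphi$ on
$K\sm(E+34h_m\ol D)$.
\end{corollary}

\begin{proof}
Set $E_m=E$ and $E_{n+1}=E_n+17h_n\ol D$ for $n\geq m$. Because
$h_{n+1}\leq h_n/2$, every $E_n$ lies in $E+34h_m\ol D\subset 3\ol D$. Starting
from $\varphi_m=\varphi$, apply Lemma~\ref{step} for $n=m,m+1,\ldots$ in turn
to the density $\varphi_n$ on $E_n$, obtaining a rational function $f_n$ and a
density $\varphi_{n+1}$ on $E_{n+1}$. Then
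\[
\|\varphi_n\|_\infty\leq 4^{m-n}\qquad\hbox{and}\qquad
\|f_n\|_K\leq 8\pi\,2^n4^{m-n}.
\]
Hence $F=\sum_{n\geq m}f_n$ belongs to $R(K)$, and $\|F\|_K\leq 16\pi\,2^m$.
For $z\in K\sm(E+34h_m\ol D)$, part (c) of the lemma gives
\[
\Bigl|\wh\varphi(z)-\sum_{j=m}^{n-1}f_j(z)\Bigr|=|\wh{\varphi_n}(z)|
\leq 4^{m-n}\int_{3\ol D}\frac{dA(\zeta)}{|\zeta-z|},
\]
and the right side tends to zero as $n\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem~\ref{main-plus}]
In view of (\ref{radii}) and Lemma~\ref{nontrivial}, only strong regularity
remains to be proved. Fix $x\in K$. Every function in $M_x$ is a uniform limit
of rational functions that have no poles on $K$ and vanish at $x$, and each of
these is a multiple of $z-x$ in $R(K)$. Since $\ol{J_x}$ is a closed ideal
contained in $M_x$, we need only show that $z-x\in\ol{J_x}$.

Let $m\geq N$, and set $\sigma=35h_m<1$. Let $\varphi$ be the density on the
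annulus $E=\{\zeta:\sigma\leq|\zeta-x|\leq 1\}\subset 2\ol D$ given there by
$\varphi(x+te^{i\theta})=e^{2i\theta}$. For $|z-x|<\sigma$, expanding
$1/(\zeta-z)$ in a geometric series gives
\begin{equation}\label{linear}
\begin{split}
\wh\varphi(z)&=\sum_{k=0}^\infty(z-x)^k\int_\sigma^1t^{-k}\,dt
\int_0^{2\pi}e^{i(1-k)\theta}\,d\theta\\
&=2\pi\log(1/\sigma)\,(z-x).
\end{split}
\end{equation}
Let $F$ be the function provided by Corollary~\ref{exact}. The disc $D(x,h_m)$
is disjoint from $E+34h_m\ol D$, so by (\ref{linear}) the function
\[
g_m=(z-x)-\frac{F}{2\pi\log(1/\sigma)}
\]
vanishes on $K\cap D(x,h_m)$. Thus $g_m\in J_x$. Finally,
$\log(1/\sigma)=3^m-\log 35$, so
\[
\|(z-x)-g_m\|_K\leq\frac{8\cdot 2^m}{3^m-\log 35}\longrightarrow 0
\qquad\hbox{as }m\to\infty.
\]
Hence $z-x\in\ol{J_x}$. This proves Theorem~\ref{main-plus}, and with it
Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

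\bibitem{CR}
R. R. Coifman and R. Rochberg, Representation theorems for holomorphic and
harmonic functions in $L^p$, {\it Ast\'erisque\/} 77 (1980), 11--66.

\bibitem{F}
J. F. Feinstein, A non-trivial, strongly regular uniform algebra,
{\it J. London Math.\ Soc.\/} (2) 45 (1992), 288--300.

\bibitem{FI}
J. F. Feinstein and A. J. Izzo, Weakly strongly regular uniform algebras,
arXiv:2501.15750.

\bibitem{FMY}
J. F. Feinstein, S. Morley, and H. Yang, Swiss cheeses and their applications,
arXiv:1412.6406.

\bibitem{I1}
A. J. Izzo, A sharper Swiss cheese, arXiv:2211.14684.

\bibitem{I2}
A. J. Izzo, A normal uniform algebra that fails to be strongly regular at a
peak point, {\it Pacific J. Math.\/} 331 (2024), 77--97.

\bibitem{Ko}
T. W. K\"orner, A cheaper Swiss cheese, {\it Studia Math.\/} 83 (1986), 33--36.

\bibitem{McK}
R. McKissick, A nontrivial normal sup norm algebra,
{\it Bull.\ Amer.\ Math.\ Soc.\/} 69 (1963), 391--395.

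\bibitem{M}
M. S. Mel'nikov, Analytic capacity: discrete approach and curvature of measure,
{\it Sb.\ Math.\/} 186 (1995), 827--846.

\bibitem{S}
E. L. Stout, {\it The Theory of Uniform Algebras\/}, Bogden and Quigley,
New York, 1971.

\bibitem{W}
J. Wermer, Bounded point derivations on certain Banach algebras,
{\it J. Functional Analysis\/} 1 (1967), 28--36.

\bibitem{Wilken}
D. R. Wilken, A note on strongly regular function algebras,
{\it Canad.\ J. Math.\/} 21 (1969), 912--914.

\bibitem{Wolff}
J. Wolff, Sur les s\'eries $\sum A_k/(z-\alpha_k)$,
{\it C. R. Acad.\ Sci.\ Paris\/} 173 (1921), 1327--1328.

\end{thebibliography}
\end{document}
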